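\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}[1]{\par\noindent\emph{Proof of #1.}\space}{\hfill$\Diamond$\medskip}

\title{Colouring powers and closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Pirot (2016) proved that forbidding certain even cycle lengths up to $2t+2$ lowers the extremal value of $\chi(G^t)$, over graphs $G$ of maximum degree at most $d$, to $\Theta(d^t/\log d)$. They later showed that any one even length $\ell\ge 2t+2$ is enough. We give a short proof of both results. As in their work, the colouring is supplied by a theorem of Alon, Krivelevich and Sudakov, and the lower bound by one of Alon and Mohar. The required sparsity of $G^t$ now follows from a count of closed walks, in which we cut a walk at a repeated vertex and apply H\"older's inequality.
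\end{abstract}

\section{Introduction}\label{sec:intro}

Given a finite simple graph $G$ and an integer $t\ge1$, the \emph{$t$-th power} $G^t$ is obtained by making two vertices adjacent whenever their distance in $G$ lies between $1$ and $t$. If $G$ has maximum degree at most $d$, which cycle lengths must be forbidden in $G$ to guarantee that $\chi(G^t)=o(d^t)$ as $d\to\infty$?

The benchmark $d^t$ comes from greedy colouring, since
\begin{align}\label{eqn:degree}
\Delta(G^t)\le d\sum_{i=0}^{t-1}(d-1)^i\le d^t.
\end{align}
For $t=1$, Johansson~\cite{Joh96} saved a factor of order $\log d$ by forbidding triangles. For larger $t$, Alon and Mohar~\cite{AlMo02} obtained the same saving at girth $3t+1$, and showed that no fixed girth can save more.

Kang and Pirot~\cite[Theorem~1]{KaPi16} found that it suffices to forbid length $6$ when $t=2$, and the lengths $8,10,\dots,2t+2$ when $t\ge3$. In a sequel~\cite{KaPi18}, they confirmed their conjecture that a single even length is enough. Our purpose is to give a simpler proof of these results, which we combine in one statement.

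\begin{theorem}[\cite{KaPi16,KaPi18}]\label{thm:main}
Fix $t\ge1$ and a finite set $L$ of cycle lengths that includes an even number $\ell\ge 2t+2$. Among graphs $G$ of maximum degree at most $d$ that have no cycle with length in $L$, the maximum of $\chi(G^t)$ is $\Theta(d^t/\log d)$ as $d\to\infty$.
\end{theorem}

The theorem of~\cite{KaPi16} is the case $L=\{6\}$ for $t=2$ and $L=\{8,10,\dots,2t+2\}$ for $t\ge3$. Its strengthening in~\cite{KaPi18} is the case $L=\{\ell\}$.

In both papers, the work lies in showing that neighbourhoods in $G^t$ span few edges. This is done by classifying paths according to how they meet the distance layers around a vertex. In~\cite{KaPi16}, a breadth-first search tree is used to exclude certain paths between layers, after which three kinds of bottleneck are counted. In~\cite{KaPi18}, the layers are controlled with tools from Pikhurko's proof~\cite{Pik12} of the even cycle theorem of Bondy and Simonovits~\cite{BoSi74}.

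We need neither distance layers nor Tur\'an-type theorems. A triangle of $G^t$ gives a closed walk in $G$ of length at most $3t$, and such walks can be counted directly.

\begin{proposition}\label{prop:walks}
Let $\ell\ge4$ be even, and let $G$ have maximum degree at most $d$ and no cycle of length $\ell$. For every $m\ge2$, the number of closed walks of length $m$ starting at any given vertex is at most
\[
\ell^\ell\, d^{\max\{m/2,\; m-\ell/2\}}.
\]
\end{proposition}

The closest precedent we know for Proposition~\ref{prop:walks} is due to Janzer~\cite{Jan23}. His results imply that such a graph on $n$ vertices has $O(nd^{\ell/2})$ closed walks of length $\ell$ in total. We borrow his strategy of bounding the degenerate closed walks in terms of shorter ones and then appealing to log-convexity. For related work on counting even cycles, see~\cite{KLLT24,FrYe26}. For colouring, we need a bound at every vertex rather than on average. Passing to the maximum over all vertices provides this, and it also makes the degenerate walks very easy to count.

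Proposition~\ref{prop:walks} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\section{An upper bound for graphs without one even cycle}\label{sec:proof}

We quote two results, both of which play the same role in~\cite{KaPi16,KaPi18}. The first is the general colouring theorem for locally sparse graphs of Alon, Krivelevich and Sudakov. The second is the lower bound of Alon and Mohar.

\begin{theorem}[\cite{AKS99}]\label{thm:AKS}
There is an absolute constant $c$ with the following property. If $2\le f\le\Delta$, and $H$ is a graph of maximum degree at most $\Delta$ in which every neighbourhood spans at most $\Delta^2/f$ edges, then $\chi(H)\le c\Delta/\log f$.
\end{theorem}

\begin{theorem}[\cite{AlMo02}]\label{thm:AM}
For fixed $t\ge1$ and $g\ge3$, there are graphs $G$ of maximum degree at most $d$ and girth at least $g$ with $\chi(G^t)=\Omega(d^t/\log d)$ as $d\to\infty$.
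\end{theorem}

We begin with the count of closed walks, which uses neither of these.

\begin{proof}[Proof of Proposition~\ref{prop:walks}]
Let $w_m(x)$ be the number of closed walks of length $m$ starting at the vertex $x$, and let $w_m=\max_x w_m(x)$. We may assume that $G$ has an edge. Then $w_\ell>0$, so we can define $r>0$ by
\[
w_\ell=d\,r^{\ell-2}.
\]
We compare $w_\ell$ with the other terms $w_m$ in two ways.

\begin{claim}\label{clm:cut}
We have $w_\ell\le \ell^2\max_{2\le m\le \ell-2}w_{\ell-m}w_m$.
\end{claim}

\begin{claim}\label{clm:holder}
We have $w_m\le d\,r^{m-2}$ for $2\le m\le\ell$, and $w_m\le d^{m-\ell}w_\ell$ for $m\ge\ell$.
\end{claim}

\begin{claimproof}{Claim~\ref{clm:cut}}
Fix a vertex $x$ and consider a walk $x_0x_1\cdots x_\ell$ with $x_0=x_\ell=x$. It is not a cycle, so $x_i=x_j$ for some $0\le i<j<\ell$. Cut it at this vertex into the two closed walks
\[
x_0\cdots x_ix_{j+1}\cdots x_\ell\qquad\text{and}\qquad x_i\cdots x_j,
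\]
of lengths $\ell-m$ and $m$, where $m=j-i$. Both lengths are positive, and neither is $1$ because $G$ has no loops. Hence $2\le m\le\ell-2$.

There are fewer than $\ell^2$ choices for $(i,j)$. Given these, there are at most $w_{\ell-m}$ choices for the first walk. This fixes $x_i$ and leaves at most $w_m$ choices for the second. Together these choices determine the original walk.
\end{claimproof}

\begin{claimproof}{Claim~\ref{clm:holder}}
Let $A$ be the adjacency matrix of $G$, and let $(u_k)$ be a real orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_k$. Fix a vertex $x$ and put $p_k=u_k(x)^2$. Then
\[
w_m(x)=(A^m)_{xx}=\sum_k p_k\lambda_k^m.
\]
Note that $w_2(x)=\deg(x)\le d$, and that $|\lambda_k|^\ell=\lambda_k^\ell$ because $\ell$ is even.

For $2\le m\le\ell$, put $\theta=(m-2)/(\ell-2)$, so that $m=2(1-\theta)+\ell\theta$. By H\"older's inequality,
\[
w_m(x)\le\sum_k p_k|\lambda_k|^m
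\le w_2(x)^{1-\theta}\,w_\ell(x)^{\theta}
\le d^{1-\theta}\bigl(d\,r^{\ell-2}\bigr)^{\theta}
=d\,r^{m-2}.
\]
For $m\ge\ell$, the bound $|\lambda_k|\le d$ gives $w_m(x)\le d^{m-\ell}\sum_kp_k\lambda_k^\ell\le d^{m-\ell}w_\ell$.
\end{claimproof}

Substituting Claim~\ref{clm:holder} into Claim~\ref{clm:cut}, we get
\[
d\,r^{\ell-2}=w_\ell\le\ell^2d^2r^{\ell-4},\qquad\text{that is,}\qquad r\le\ell\sqrt d.
\]
Claim~\ref{clm:holder} now gives $w_m\le\ell^{\ell}d^{m/2}$ for $2\le m\le\ell$, and then $w_m\le\ell^\ell d^{m-\ell/2}$ for $m\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:AM} with $g>\max L$.

For the upper bound, let $G$ have maximum degree at most $d$ and no cycle of length $\ell$, and set $\varepsilon=\min\{t/2,\,\ell/2-t\}\ge1/2$. By Proposition~\ref{prop:walks}, for each $m$ with $3\le m\le3t$, the number of closed walks of length $m$ starting at any given vertex is at most
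\[
\ell^\ell d^{\max\{3t/2,\;3t-\ell/2\}}=\ell^\ell d^{2t-\varepsilon}.
\]

Fix a vertex $x$, and let $yz$ be an edge of $G^t$ inside the neighbourhood of $x$ in $G^t$. Following shortest paths of $G$ from $x$ to $y$, from $y$ to $z$, and from $z$ back to $x$, we obtain such a closed walk. The walk and the lengths of its three parts, each in $\{1,\dots,t\}$, determine $y$ and $z$. So the neighbourhood of $x$ in $G^t$ spans at most $t^3\ell^\ell d^{2t-\varepsilon}$ edges.

In view of~\eqref{eqn:degree}, for large $d$ we may apply Theorem~\ref{thm:AKS} to $G^t$ with $\Delta=d^t$ and $f=d^{\varepsilon}/(t^3\ell^\ell)$. This yields
\begin{align}\label{eqn:final}
\chi(G^t)\le\Bigl(\frac{c}{\varepsilon}+o(1)\Bigr)\frac{d^t}{\log d},
\end{align}
and the theorem follows.
\end{proof}

\section{Summary and conclusion}\label{sec:conclusion}

For $t\ge2$ and $\ell=2t+2$, our argument shows that neighbourhoods in $G^t$ span $O(d^{2t-1})$ edges. This is the order obtained in~\cite{KaPi16} under its stronger hypothesis. Our implicit constant is larger, but it affects only the $o(1)$ term in~\eqref{eqn:final}. For even $\ell\ge\max\{4,3t\}$, the bound improves to $O(d^{3t/2})$, and~\eqref{eqn:final} becomes $\chi(G^t)\le(2c+o(1))\,d^t/(t\log d)$, with a leading constant independent of $\ell$.

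Neither condition on $\ell$ can simply be dropped. Evenness enters through Claim~\ref{clm:holder}, and for even $t$ it is necessary, because there are bipartite graphs with $\chi(G^t)=\Omega(d^t)$~\cite{KaPi16}. At $\ell=2t$ the saving $\varepsilon$ vanishes, as it must for $t=2$: the $d$-regular incidence graph of a projective plane has no cycle of length $4$, yet its square contains a clique on $d^2-d+1$ vertices. For general $t$, our argument leaves open whether forbidding a shorter even length can save a logarithmic factor.

\end{document}
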